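# Realizing the iterated doubles of all cyclic 𝒜(1)-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to a degree shift, 22 nonzero modules over the mod 2 Steenrod algebra are cyclic over $\mathcal A(1)$. For every iterated double of each of them, we decide whether it is the cohomology of a spectrum, and whether it is the cohomology of a space in the lowest degree that instability permits. The theorem of Baker and Bauer concerns two of these modules, the Joker and its dual. We also show that their optimal quadruple Joker cannot have the stated cohomology ring, and we give a different construction.

## 1. Results

Let $\mathcal A$ be the mod 2 Steenrod algebra, and let $\mathcal A(1)$ be the subalgebra generated by $Sq^1$ and $Sq^2$. The $k$-fold double $\Phi^kM$ of an $\mathcal A$-module $M$ has its degrees multiplied by $2^k$, with $Sq^{2^ki}$ acting as $Sq^i$ did.

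For finite $M$, let $u(M)$ be the least $s$ for which $\Sigma^sM$ is unstable. Then $u(\Phi^kM)=2^ku(M)$. Following [BB], $M$ is *stably realizable* if it is the cohomology of a spectrum. It is *optimally realizable* if $\Sigma^{u(M)}M$ is the reduced cohomology of a space.

### Previous work

- Davis and Mahowald [DM] realized the four $\mathcal A$-module structures on $\mathcal A(1)$ by spectra.
- The first double of $\mathcal A(1)$ has a stable realization [Ma, Ba18]. Baker notes that his construction runs into difficulties for the second double.
- For the Joker $J$, Baker [Ba18] proved that $\Phi^kJ$ and its dual are stably realizable exactly when $k\le2$, and optimally realizable when $k\le1$.
- The main theorem of Baker and Bauer [BB] adds optimal realizability for $k=2$.
- Baker [Ba26] completes the optimal Joker and its double to Poincaré complexes of dimensions 8 and 16.

### The modules

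Let $M\neq0$ be an $\mathcal A$-module generated over $\mathcal A(1)$ by a class $a_0$ of degree 0. It is spanned by $a_0$ and
$$a_1=Sq^1a_0,\quad a_2=Sq^2a_0,\quad a_3=Sq^2a_1,\quad b_3=Sq^1a_2,$$
$$a_4=Sq^1a_3,\quad a_5=Sq^2b_3,\quad a_6=Sq^1a_5.$$
Write $Sq^4a_0=ia_4$ and $Sq^4a_2=ja_6$, with $i,j\in\{0,1\}$. The 22 possibilities, verified in §2, are as follows.

| $M$ | Basis | $u(M)$ |
|---|---|---|
| $A_{ij}$ | all eight classes | $6-2i$ |
| $L_i$ | all except $a_6$ | $3+i$ |
| $E$ | $a_0,a_1,a_2,a_3,b_3,a_5$ | 3 |
| $E'$ | $a_0,a_1,a_2,b_3,a_5$ | 3 |
| $W_i$ | $a_0,a_1,a_2,a_3,b_3,a_4$ | $3+i$ |
| $J_i$ | $a_0,a_1,a_2,a_3,a_4$ | $2+2i$ |
| $J_0^{\le3}$ | $a_0,a_1,a_2,a_3$ | 2 |
| $Q$ | $a_0,a_1,a_3$ | 1 |
| eight others, of top degree $n\le3$ | | $n$ |

Here $J_0$ is the Joker and $J_1$ is its shifted dual. Let $Y$ be the module with basis $a_0,a_1,a_2,a_3=b_3$.

**Theorem A.** Let $M$ be any of these modules and let $k\ge0$.

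1. The module $\Phi^kM$ is stably realizable if and only if one of the following holds:
   - $k\le2$;
   - $k=3$ and $M$ is one of the four truncations $Y^{\le n}$, $0\le n\le3$;
   - $M=\mathbb F_2$.
2. A stably realizable $\Phi^kM$ fails to be optimally realizable if and only if
$$M\in\{Q,E,E',L_0\}\qquad\text{or}\qquad(M,k)=(A_{11},2).$$

The cases $M=J_0,J_1$ are the theorem of [BB]. The principal new cases are the stable realization of all four $\Phi^2A_{ij}$ and the optimal realization problem for the doubles of $W_0,L_1,A_{10},A_{11}$. The module $\Phi^2A_{11}$ is exceptional: it is stably but not optimally realizable, although $A_{11}$ and $\Phi A_{11}$ are optimally realizable. We do not determine the least realizable suspension in the non-optimal cases.

**Theorem B.** Put $|x|=8$ and $|y|=12$. There is a space with mod 2 cohomology ring
$$\mathbb F_2[x,y]/(x^3+y^2,\ x^2y,\ x^4),$$
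and every optimal realization of $\Phi^2J_0$ has this ring. No space has cohomology ring $\mathbb F_2[x,y]/(x^3+y^2,x^2y)$. Thus the Poincaré complexes of [Ba26] have no 32-dimensional analogue.

**A correction to [BB].** The space described in [BB, §7] has $x^3=0$, so it cannot exist. The Eilenberg–Moore argument there asserts that there are no further relations below degree 25. However, in its notation, $\alpha^*(Sq^8\iota)=x_8\,\alpha^*(\iota)$ is a relation in degree 22. The statement of the theorem of [BB] is correct, by §5 below.

The necessity of $x^3\ne0$ is in substance the obstruction of Douglas–Sigrist [DS] and Hubbuck [Hu] to $H$-spaces of type $(7,11)$. I include a proof but do not claim that obstruction as new.

Constructions are 2-local. We write $R=\mathbb Z_{(2)}$, and $\pi_n$ for the 2-primary stable stems.

## 2. The list and the elementary cases

The Adem relations give
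$$Sq^4a_1=a_5,\qquad Sq^5a_0=0,\qquad Sq^6a_0=(i+1)a_6.$$
Thus $i$ and $j$ determine the extension of the $\mathcal A(1)$-action.

We have $Sq^1b_3=0=Sq^2a_3$. Hence if $a_4\neq0$, then $b_3$ is zero or independent of $a_3$. If $a_5\ne0$, then $a_3$ is zero or independent of $b_3$. In either case $a_1,a_2\ne0$. This gives the twelve modules of top degree at least 4. There are respectively $1,1,2,6$ modules of top degree $0,1,2,3$. All occur as quotients of the $A_{ij}$, and the values of $u$ follow from the displayed relations.

By Freudenthal's theorem, a spectrum with cells in dimensions between $n$ and $2n$, where $n\ge2$, is a suspension spectrum. Together with the spaces $S^0$ and $\mathbb RP^2$, this settles Theorem A(2) whenever $u(M)$ is the top degree of $M$.

Put $d=2^k$. Standard cup product arguments (cf. [Ku, BB]) exclude four modules.

- An optimal realization of $\Phi^kQ$ would have $a_0^4=a_3\ne0$ but $a_0^3=0$.
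- For $M=E,E',L_0$, an optimal realization would have $Sq^d(a_0a_1)=a_1^2=a_5$. But $Sq^1$ vanishes on the degree 4 part of $M$.

Optimal realizations for $J_0^{\le3}$ and $L_1$ arise as skeleta of those for $J_0$ and $A_{10}$. So for Theorem A(2) it remains to treat
$$J_0,\quad W_0,\quad A_{10},\quad A_{11}\qquad(k\le2).$$

## 3. Integral models

Let $z_1,\dots,z_m$ be the generators of $H^4((\mathbb HP^\infty)^m)$, and let $q_i$ be their elementary symmetric functions. Then
$$H(m):=\widetilde H^*(MSp(m);R)=U\cdot R[q_1,\dots,q_m],\qquad U=z_1\cdots z_m.$$
An element has *weight* $w$ if its dimension is $4m+4w$.

For a partition $\omega$, let $s_\omega$ be the coefficient of $\prod_{j\in\omega}t_j$ in the substitution $z\mapsto z+\sum t_jz^{j+1}$, applied to every $z_i$. These are the Landweber–Novikov operators. The classes $s_\omega U$ for $\omega$ with at most $m$ parts form a basis of $H(m)$, and the others vanish. Put
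$$e_j=s_{(j)},\qquad P_j=s_{(1^j)},\qquad N=P_1=e_1,\qquad T=P_2.$$
The operator $P_j$ reduces mod 2 to $Sq^{4j}$.

For $m$ arbitrarily large, the rational span $\mathcal S$ of the $s_\omega$ is the enveloping algebra of the Lie algebra with brackets $[e_i,e_j]=(j-i)e_{i+j}$ [BS]. We have
$$e_2=\tfrac12N^2-T,\qquad e_{j+2}=\frac{(\operatorname{ad}N)^je_2}{j!},\qquad nP_n=\sum_{i=1}^n(-2)^{i-1}e_iP_{n-i}.\tag{1}$$
The last formula follows by differentiating the substitution $z\mapsto z+tz^2$ with respect to $t$. Expanding (1) and the relation $[e_2,e_3]=e_5$ gives
$$3P_3=6TN-3NT-N^3,\tag{2}$$
$$12P_4=6T^2-30NTN+6N^2T+24TN^2-N^4,\tag{3}$$
$$3(T^2N-2TNT+NT^2-NTN^2)+N^3T+2TN^3=0.\tag{4}$$

In weights 0 through 6, the free algebra on $N,T$ has dimensions $1,1,2,3,5,8,13$. Its quotient by (4) has dimensions $1,1,2,3,5,7,11$, which are those of $\mathcal S$. So (4) is the only relation through weight 6.

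**Lemma 1.** Let $V$ be a finitely generated graded free $R$-module in weights $0,\dots,6$, with operators $N,T$ of weights $1,2$. Assume that:

- (4) holds and $N^4\equiv0\pmod 8$;
- $Sq^1=N$ and $Sq^2=T$ make $V/2$ an $\mathcal A(1)$-module generated by $a_0\in V^0$.

Then all $s_\omega$ act on $V$. If $s_\omega a_0=0$ whenever $\omega$ has more than $m$ parts, then $s_\omega U\mapsto s_\omega a_0$ is a surjection $H(m)\to V$ commuting with the operators.

*Proof.* The algebra $\mathcal S$ acts on $V\otimes\mathbb Q$, so only integrality needs proof.

Modulo terms with fewer parts, $s_\omega s_{\omega'}$ equals $\prod_j\binom{n_j+n_j'}{n_j}s_{\omega\cup\omega'}$, where $n_j,n'_j$ are the multiplicities of $j$ in $\omega,\omega'$. By expanding multiplicities in binary, it suffices to check $T$, $P_4$, the $e_j$, and
$$s_{(2,2)}=\tfrac12(e_2^2-3e_4),\qquad s_{(3,3)}=\tfrac12(e_3^2-4e_6).$$

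The operators $N^j/j!$ are integral for $j\le4$, so the $e_j$ are integral by (1). The relation $T^2\equiv NTN\pmod2$ makes $P_4$ integral by (3). Finally, mod 2 we have
$$e_2^2+e_4\equiv T^2+NTN+N^4/4\equiv0,\qquad e_3^2\equiv(NT+TN)^2\equiv0.\qquad\square$$

We use lattices with basis $a_0,\dots,a_6,b_3$ in which
$$Na_0=a_1,\quad Na_1=0,\quad Na_2=b_3,\quad Na_3=a_4,\quad Na_5=a_6,\quad Ta_0=a_2,\quad Ta_1=a_3.$$
The remaining values are as follows, with $p$ odd.

| | $Nb_3$ | $Na_4$ | $Ta_2$ | $Ta_3$ | $Tb_3$ | $Ta_4$ |
|---|---|---|---|---|---|---|
| $V_{f,p}$ | $2fa_4$ | $0$ | $pa_4$ | $2a_5$ | $a_5$ | $a_6$ |
| $V_*$ | $4a_4$ | $6a_5$ | $7a_4$ | $16a_5$ | $33a_5$ | $9a_6$ |

Both reduce mod 2 to $\mathcal A(1)$ and satisfy $N^4\equiv0\pmod8$. Relation (4) needs checking only on $a_0$ and $a_1$. For $V_{f,p}$, both checks read $2-2=0$. For $V_*$, they read $3(16-66+42)+24=0$ and $3(-18+16)+6=0$.

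**Lemma 2.** There are surjections $H(m)\to V$ as in Lemma 1 for which the resulting $\mathcal A$-module $V/2$ is, up to shift:

- (a) any prescribed $\Phi^2A_{ij}$, with $m=6$ and $V$ of the form $V_{f,p}$;
- (b) $\Phi^2W_0$, with $m=3$;
- (c) $\Phi^2A_{10}$, with $m=4$.

In (c), the kernel is an ideal under cup product.

*Proof.* In $V_{f,p}$, formula (3) gives
$$P_4a_0=\left(\tfrac{p-5}2+f\right)a_4,\qquad P_4a_2=\left(\tfrac{p-5}2+4f\right)a_6.$$
Taking $f\in\{0,1\}$ and $p\in\{5,7\}$ proves (a). Taking $V_{0,5}^{\le4}$, in which $P_4a_0=0$, proves (b).

For (c), use $V_*$. Formula (1) gives $e_6=0$ and the following table.

| | $a_0$ | $a_1$ | $a_2$ | $a_3$ | $b_3$ | $a_4$ |
|---|---|---|---|---|---|---|
| $e_2$ | $-a_2$ | $-a_3$ | $-5a_4$ | $-13a_5$ | $-21a_5$ | $-6a_6$ |
| $e_3$ | $a_3-b_3$ | $-a_4$ | $-9a_5$ | $-7a_6$ | $3a_6$ | |
| $e_4$ | $-a_4$ | $-3a_5$ | $-6a_6$ | | | |
| $e_5$ | $-a_5$ | $-a_6$ | | | | |

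By (2) and (3), $P_3a_0=2a_3-b_3$, $P_4a_0=3a_4$ and $P_4a_2=40a_6$. Hence $(i,j)=(1,0)$. Moreover,
$$5P_5a_0=(18+10-36+24-16)a_5=0,$$
$$6P_6a_0=(0+36-68+48-16+0)a_6=0.$$
Since $NP_5=6P_6+2s_{(2,1^4)}$, every $s_\omega$ with more than four parts kills $a_0$.

The kernel begins in weight 2, where it is generated by $c=N^2U/2=U(q_1^2-q_2)$. The only product to check is therefore $Uc$, of weight 6. We have $U^2=P_4U$ and
$$16Uc=(3N^2-2T)(U^2)\longmapsto3(3N^2-2T)a_4=3(18-18)a_6=0.\qquad\square$$

## 4. Obstructions

A *4-complex* is a bounded below spectrum of finite type with cells only in dimensions divisible by 4. In this section we complete at 2 and use $\mathbb Z_2$ coefficients. Each hypothetical realization below then has the stable type of a finite 4-complex.

We use the known vanishing [Se, Ko]
$$\pi_nMSp=0\qquad(n=3,7,11,15,19).$$
By obstruction theory, every class $v\in H^{4n}(X;\mathbb Z_2)$ on a 4-complex is $f^*U$ for some map
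$$f:X^{(4n+20)}\longrightarrow\Sigma^{4n}MSp.\tag{5}$$

Let $G$ denote the substitution
$$z\longmapsto\phi(z)=2\cosh\sqrt z-2=z+z^2/12+z^3/360+\cdots.$$
The series $\phi(z)$ is the character of the standard generator in $KO^4(\mathbb HP^\infty)$. Hence $K^*MSp(m)$ and $KO^*MSp(m)$ have topological bases with characters $G(v)$, where $v$ runs through a homogeneous basis of $H(m)$. Direct expansion gives
$$G=1+N/12+(N^2+3T)/720+\cdots.$$

**Lemma 3.** The operators $N,T$ extend to natural stable operations on the mod 8 cohomology of 4-complexes. They reduce to $Sq^4,Sq^8$ and satisfy
$$N(vv')=Nv\cdot v'+v\cdot Nv',\qquad T(vv')=Tv\cdot v'+Nv\cdot Nv'+v\cdot Tv'.$$
They also satisfy $N^4=0$, relation (4), and relation (3) with its left side read as $4Sq^{16}$.

*Proof.* Define $N$ by the Atiyah–Hirzebruch differential for stable cohomotopy,
$$H^{4n}(X;\mathbb Z_2)\to H^{4n+4}(X;\pi_3),\qquad\pi_3=\mathbb Z/8\{\nu\}.$$
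This is a derivation taking $z$ to $z^2$, so it agrees with the previous $N$ on $H(m)$.

Given $v$, (5) provides a $K$-class with character
$$v+v_1/12+v_2/720+\cdots,$$
where $v_1,v_2$ are integral and $v_1\equiv Nv\pmod8$. Two such classes differ by one with leading term $\frac23v'$, for an integral class $v'$ of dimension $4n+4$. Subtracting $\frac23$ times a $K$-class chosen for $v'$ shows that the next term of the difference lies in $\frac12H^{4n+8}$. Thus $v_2$ is well defined mod 8. Set $Tv=(v_2-N^2v)/3$. This is additive, natural, and agrees with the previous $T$ on $H(m)$.

The asserted identities hold in $MSp$ and $MSp\wedge MSp$; for $N^4=0$, note that $N^4/24$ is integral on polynomials. They raise degree by at most 20, so they hold in general by (5). $\square$

**Proposition 4.** The conditions in Theorem A(1) are necessary.

*Proof.* If $k\ge4$ and $M\ne\mathbb F_2$, the two lowest cells contradict the Hopf invariant one theorem [Ad60].

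If $k=3$, then $N=0$ for dimensional reasons. So (3) gives $T^2=2Sq^{16}\pmod4$. It follows that $a_1=0$ implies $a_2=0$. It also follows that $Sq^{16}$ commutes with $Sq^8$, so $a_3=b_3$, and hence $a_4=a_5=0$. Therefore $M$ is a truncation of $Y$. $\square$

**Proposition 5.** The module $\Phi^2A_{11}$ is not optimally realizable.

*Proof.* Suppose it is. Choose a generator $a_0\in H^{16}(X;\mathbb Z/8)$. Define a mod 8 basis as in §1, using $N,T$ in place of $Sq^1,Sq^2$. Write
$$Na_1=2ea_2,\quad Nb_3=2fa_4,\quad Na_4=2ga_5,$$
$$Ta_2=pa_4,\quad Ta_3=ra_5,\quad Ta_4=ta_6,$$
where $p,t$ are odd.

Mod 2 we have $a_0^2=a_4$ and $N(a_0a_1)=a_1^2=a_6$, so $a_0a_1=a_5$. The identity $N(a_0^2)=2a_0a_1$ now shows that $g$ is odd. Since $0=N^4a_2=4fga_6$, the number $f$ is even.

Apply (3) to $a_0$ and $a_2$, using $i=j=1$. This gives
$$4\equiv6p-30,\qquad4\equiv6pt-30+4\pmod8.$$
Hence $p\equiv t\equiv3\pmod4$.

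Apply (4) to $a_0$ and $a_1$. Mod 8, this gives
$$3(r-2+2gp-4egp)+4fg+4e\equiv0,$$
$$3(2ept-2t+r-2e)+2g\equiv0.$$
The first congruence says $r\equiv2+2g$, and the second says $r\equiv6+2g$. This is a contradiction. $\square$

**Proof of the restrictions in Theorem B.** Let $X$ optimally realize $\Phi^2J_0$. Choose a generator $x\in H^8(X;\mathbb Z_2)$ and put $y=Nx$. Instability and the Cartan formula show that $x,y,x^2,xy,y^2$ is a basis mod 8. Write
$$Ny=2ex^2,\qquad Tx=bx^2,\qquad Ty=b'xy,\qquad x^3=\lambda y^2,$$
where $b,b'$ are odd. Since $0=N^4x=4e(1+2e\lambda)y^2$, the number $e$ is even.

We claim that $P_3x=0\pmod8$, with $P_3$ defined by (2). Work on the 20-skeleton and choose $f$ for $x$ as in (5). Lift $b$ so that $f^*TU=bx^2$ integrally. Let $\xi_n$ be the $K$-class with character $f^*G(P_nU)$. Since $\phi(4z)=4\phi(z)+\phi(z)^2$,
$$\psi^2\xi_0=16\xi_0+4\xi_1+\xi_2+\xi_3/4.$$
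On a space, $\psi^2\xi_0\equiv\xi_0^2\pmod2$. Thus $\xi_2+\xi_3/4-b\xi_0^2$ is divisible by 2. Taking its character gives
$$\tfrac1{12}\bigl(f^*NTU-2bx\,f^*NU\bigr)+\tfrac14f^*P_3U\ \in\ 2H^{20}.$$
The expression in parentheses vanishes mod 8 by Lemma 3. This proves the claim.

Formula (2) now gives $6b'-6b-4e\equiv0\pmod8$, so $b'\equiv b\pmod4$. Since $Sq^{16}x=0$, formula (3) gives
$$0\equiv6b(1+2b\lambda)-30b'+12b\equiv4\lambda+4\pmod8.$$
So $\lambda$ is odd, which determines the ring.

Finally, suppose that a space has ring $\mathbb F_2[x,y]/(x^3+y^2,x^2y)$. Applying $Sq^4$ to $x^2y=0$ gives $Sq^4y=0$. The identity $y^2=Sq^4Sq^8y$ then forces $Sq^4x=y$. Choose mod 8 lifts with $y=Nx$. As above, $Ny=2ex^2$ with $e$ even. But $H^{28}=0$, so
$$0=N(x^2y)=2xy^2+2ex^4.$$
Both $xy^2$ and $x^4$ generate $H^{32}$, so $e$ is odd. This is a contradiction. $\square$

## 5. Constructions for $k=2$

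We need two facts about the stable stems.

First, the real $e$-invariant is injective on $\pi_3,\pi_7,\pi_{11}$, and its kernel on $\pi_{15}$ is $\{0,\eta\kappa\}$ [Ad66, To].

Second,
$$\langle\nu,\epsilon,\nu\rangle=\{\eta\kappa\}.\tag{6}$$
Indeed, $\eta\kappa=\bar\epsilon\in\langle\epsilon,2,\nu^2\rangle$ by [To, Ch. X], and $\langle\nu,\epsilon,\nu\rangle$ meets $\langle\epsilon,\nu,2\nu\rangle$ by [To, (3.10)]. Both brackets beginning with $\epsilon$ are contained in $\langle\epsilon,2\nu,\nu\rangle$. That bracket and the one in (6) have zero indeterminacy, because $\sigma\epsilon=0$ and $\pi_{12}=0$.

**Proposition 6.** Each surjection in Lemma 2 is induced by a map from a finite 4-complex to $\Sigma^\infty MSp(m)$.

*Proof.* Let $I$ be the kernel, and put $B=\Sigma^{-4m}\Sigma^\infty MSp(m)$. Starting with $C_0=B$, we construct maps $B\to C_w$ to 4-complexes such that
$$H^*C_w=I^{<w}\oplus H(m)^{\ge w}\subset H(m),$$
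where superscripts denote weights. The fibre of $B\to C_7$ is then the required complex, up to shift.

To construct $C_{w+1}$, it suffices to show that each $h\in H_{4w}(C_w)$ annihilating $I^w$ is spherical. We then cone off a basis of these classes. Put $C_w'=C_w^{(4w-4)}$. The obstruction for $h$ is its attaching class
$$\partial h\in\pi_{4w-1}(C'_w).$$

*The $e$-invariant vanishes.* Consider
$$e:\pi_{4w-1}(C'_w)\cong\pi_{4w}(C'_w;\mathbb Q/R)\longrightarrow KO_{4w}(C'_w)\otimes\mathbb Q/R.$$
Up to sign, $e(\partial h)$ is the difference between $h$ and the character of any $KO$-homology class with leading term $h$.

Extend $h$ by zero on the other weights of $H(m)$. By duality with the basis described in §4, there is a class in $KO_{4w}(B)$ with character $h\circ G^{-1}$. This functional equals $h$ in weights at least $w$. It vanishes on $I$, because $I$ is preserved by all the $s_\omega$. The image of this class in $KO_{4w}(C_w)$ therefore has character exactly $h$. Hence $e(\partial h)=0$.

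*The cases $w\le5$.* On 4-complexes, $KO_{4w}(-)$ is free and takes skeletal cofibrations to short exact sequences. These remain exact after tensoring with $\mathbb Q/R$. We can therefore compress $\partial h$ through successive skeleta, retaining zero $e$-invariant, as long as $e$ is injective on the relevant stem.

The cells of $C'_w$ begin in dimension 8. For $w\le5$, only the stems 3, 7 and 11 occur, so $\partial h=0$.

*The case $w=6$.* Let $h$ generate the annihilator of $I^6$. The same argument gives $\partial h=\varepsilon\,\iota\eta\kappa$, where $\varepsilon\in\{0,1\}$ and $\iota$ is the inclusion of the bottom cell. We remove this obstruction by changing the sphere $v:S^{20}\to C_5$ coned off at the preceding step.

Since $C_6'$ is the cofibre of $v:S^{20}\to C_5^{(20)}$, the attaching class of $h$ in $C_5^{(20)}$ has the form
$$v\circ n\nu+\varepsilon\,\iota\eta\kappa.$$
Here $n$ is odd because $Na_5=a_6$.

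The groups $I^2$ and $I^3$ have rank one. Also, $N$ is injective mod 2 in weight 2, since it sends $Uq_1^2,Uq_2$ to $Uq_1^3,Uq_3$. Thus $C_5^{(12)}\simeq S^8\cup_\nu e^{12}$.

Let $\tilde\epsilon\in\pi_{20}(C_5^{(12)})$ be a coextension of $\epsilon$. By (6), $\tilde\epsilon\circ n\nu=\iota\eta\kappa$. Replace $v$ by $v+\varepsilon\tilde\epsilon$. This leaves its homology class unchanged and makes $\partial h$ zero in the new $C_6'$. $\square$

To obtain spaces, we take the fibre of a map to an infinite loop space, an idea used in [Ba18, BB].

**Lemma 7.** Let $s<c$ and $n\le s+c$ be positive multiples of 4. Let $B$ be an $(s-1)$-connected space whose suspension spectrum is a 4-complex. Let $C$ be a $(c-1)$-connected 4-complex, and suppose a map $\Sigma^\infty B\to C$ embeds $H^*(C;R)$ as a direct summand $I$ of $\widetilde H^*(B;R)$.

If $n=s+c$, assume also that $H^sB\cdot I^c\subset I^n$, where superscripts now denote dimensions. Then some map of spaces $Z\to B$ induces the projection
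$$H^*B\longrightarrow(H^*B/I)^{\le n}.$$

*Proof.* Let $F$ be the fibre of $B\to\Omega^\infty C$. The space $\Omega^\infty C$ has the reduced homology of $C$ below dimension $2c$, and $2c\ge n+4$.

The relative Serre spectral sequence gives $H_l(B,F)\cong H_lC$ for $l<s+c$. In dimension $s+c$, it gives
$$0\to H_cC\otimes H_sB\to H_{s+c}(B,F)\to H_{s+c}C\to0.$$
By multiplicativity, $H^{s+c}(B,F)$ is spanned by $H^{s+c}C$ and the products $H^cC\cdot H^sB$. Thus $H_n(B,F)$ is free, and the image of $H^n(B,F)\to H^nB$ is exactly $I^n$.

It follows that $H_lF$ maps isomorphically onto the annihilator of $I^l$ for $l\le n-2$, and that $H_nF$ maps onto the annihilator of $I^n$.

Let $Z'$ be the $(n-4)$-skeleton of a minimal cell structure on $F$. The pair $(F,Z')$ is $(n-2)$-connected and its spaces are simply connected. So $\pi_n(F,Z')\to H_n(F,Z')$ is onto. Attach $n$-cells to $Z'$ representing lifts of a basis of the annihilator of $I^n$. The result is $Z$. $\square$

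**The modules $W_0$ and $A_{10}$.** Apply Lemma 7 to $B=MSp(m)$, with $C$ the cofibre of the map from Proposition 6. Lemma 2(b) gives $(s,c,n)=(12,20,28)$. Lemma 2(c) gives $(s,c,n)=(16,24,40)$ and supplies the product condition. Hence $\Phi^2W_0$ and $\Phi^2A_{10}$ are optimally realizable.

**The quadruple Joker.** This case needs only Lemma 7. Let $B$ be the Thom space of the tautological bundle $\gamma$ over $\mathrm{Gr}_2(\mathbb H^4)$, with Thom class $U$. We have
$$H^*\mathrm{Gr}_2(\mathbb H^4)=R[q_1,q_2]/\bigl(q_1^3-2q_1q_2,\ q_2(q_1^2-q_2)\bigr).$$
The inclusion of $\gamma$ in the trivial bundle $\mathbb H^4$ gives a map $B\to S^{16}$. It pulls back a generator to $U$ times the Euler class of $\gamma^\perp$, that is, to $\pm U(q_1^2-q_2)$. Since $U^2=Uq_2$, the product of this class with $U$ is zero.

Apply Lemma 7 with $C=S^{16}$ and $(s,c,n)=(8,16,24)$. The resulting space has reduced cohomology basis
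$$x=U,\quad y=Uq_1,\quad x^2=Uq_2,\quad xy=Uq_1q_2,\quad y^2=x^3=Uq_2^2.$$
Mod 2, we have $Sq^4x=y$, $Sq^8y=xy$, $Sq^4(xy)=y^2$ and $Sq^{16}x=0$. This is $\Sigma^8\Phi^2J_0$, and the proof of Theorem B is complete.

## 6. The remaining stable realizations

**The modules $A_{ij}$.** For $k=0$, use [DM]. For $k=2$, use Lemma 2(a) and Proposition 6.

For $k=1$, start with a realization $X$ of some $\Sigma^8\Phi A_{ij}$ [Ma, Ba18]. Its 18-cell attaches trivially to its 16-cell, since $Sq^1a_4=0$ in $A_{ij}$. There is therefore a collapse map
$$\pi:X/S^8\longrightarrow C:=S^{16}\cup_\nu e^{20}.$$
As $\sigma\nu=0$, the map $\sigma:S^{16}\to S^9$ extends to $\varphi:C\to S^9$. Let $\partial:X/S^8\to S^9$ be the connecting map, and define
$$X_l=\operatorname{fib}(\partial+l\varphi\pi),\qquad l\in\mathbb Z.\tag{7}$$
This construction preserves the 14-skeleton and the quotient by $S^8$. It changes $(i,j)$ to $(i+l,j)$, with indices read mod 2.

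Spanier–Whitehead duality changes $(i,j)$ to $(j+1,i+1)$, because $\chi Sq^4=Sq^4+Sq^2Sq^2$. Together these operations give all four structures.

**The other modules for $k\le2$.** Put $d=2^k$. Let $\alpha\in\pi_{d-1}$ and $\beta\in\pi_{2d-1}$ be the Hopf classes, so that $\alpha\beta=0$ and $\beta$ generates its stem.

- For $L_i$ and $W_i$, take skeleta of the complexes just constructed.

- For $E$, start with such a realization of $\Phi^kL_i$. Its top cell attaches trivially to its $4d$-cell. For $k=0$, this follows from $\partial^2=0$ in the cellular chains of the eight-cell complex. For $k=1$, it follows from $Sq^1a_4=0$ in $L_i$. For $k=2$, it follows from $Na_4=0$ in $V_{f,p}$. So there is a map to $S^{4d}$ detecting $a_4$, and its fibre realizes $\Phi^kE$.

- For $E'$, take a minimal realization of $\Phi^kE$. Its top cell attaches to the cells $a_3,b_3$ by $(2r\beta,r'\beta)$, with $r'$ odd. After collapsing the lower cells, the map to $S^{3d}$ with degrees $(r',-2r)$ extends over the top cell. The resulting map detects $a_3$, and its fibre realizes $\Phi^kE'$.

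- For $J_0$, use [Ba18] when $k\le1$ and §5 when $k=2$. Duality gives $J_1$.

- For top degree at most 3, attach cells to $S^0$ by $\alpha$ and $\beta$ as required. The coextension of $\beta$ on the $d$-cell gives a $3d$-cell detected by $a_3$. The coextension of $\alpha$ on the $2d$-cell gives one detected by $b_3$. Using neither, one, both, or their sum gives all ten modules.

**The case $k=3$.** Take the Thom spectrum of the loop map $\Omega S^9\to BO$ extending a generator of $\pi_8BO$. Its homology is $\mathbb F_2[v]$, with $|v|=8$. The total dual Steenrod square is multiplicative and sends $v$ to $v+1$. Its skeleta of dimensions $0,8,16,24$ therefore realize the modules $\Phi^3Y^{\le n}$.

The sphere realizes $\Phi^k\mathbb F_2$ for every $k$. With Proposition 4, this proves Theorem A(1).

## 7. Optimal realizations for $k\le1$

The case $J_0$ is in [Ba18]. For the others, put $D_2X=(X\wedge X)_{hC_2}$. We use two published results.

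- **Klein [Kl, Theorems A and D].** There is a natural 2-primary obstruction $\delta_X:X\to\Sigma D_2X$. If $X$ is $(s-1)$-connected, $s\ge2$ and $\dim X\le3s-1$, then $X$ is a suspension spectrum exactly when $\delta_X=0$.

- **Kuhn [Ku, Proposition 4.3].** For $a\in H^s(X;\mathbb F_2)$, the extended power class $\hat Q_r(a)\in H^{2s+r}(D_2X;\mathbb F_2)$ pulls back under $\delta_X$ to $Sq^{s+r+1}a$.

Let $X$ stably realize one of the modules below, with its bottom cell in the optimal dimension $s$. In each case Klein's dimension condition holds. Put $\theta_r=\hat Q_r(a_0)$. This class restricts to the generator on $D_2S^s=\Sigma^s\mathbb RP_s^\infty$, and it pulls back to zero under $\delta_X$ by instability.

The map $\eta$ is zero on the bottom cell of $X$, and hence on that of $D_2X$. So $\pi_lD_2X=H_l(D_2X;R)$ for $l=2s,2s+1$.

**The case $W_0$, $k=0$.** Here $s=3$ and $\dim X=7$. The only obstruction has coefficients in $\pi_6D_2X=\mathbb Z/2$, which is detected by $\theta_0$. Thus $\delta_X=0$.

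**The cases $A_{1j}$, $k=0$.** Here $s=4$ and $\dim X=10$. The only cell of $D_2X$ of dimension at most 9 outside $D_2S^4$ is a 9-cell attached by degree 2. Hence $\pi_8D_2X$ and $\pi_9D_2X$ are both $\mathbb Z/2$, detected by $\theta_0$ and $\theta_1$. These classes identify the ninth Postnikov section with $\Sigma^8H\mathbb F_2\vee\Sigma^9H\mathbb F_2$. Thus $\delta_X=0$.

**The cases $W_0$ and $L_1$, $k=1$.** Here $s$ is even, $\dim X=2s+2$, and $X$ has only even cells. The only obstruction has coefficients in $\pi_{2s+1}D_2X=\mathbb Z/2$, which is detected by $\theta_1$. Again $\delta_X=0$.

**The cases $A_{1j}$, $k=1$.** Here $s=8$ and $\dim X=20$. By the preceding case, $\delta_X$ vanishes on the 18-skeleton. It therefore factors through the top cell as an element $\gamma\in\pi_{19}D_2X$.

We first show that this group is cyclic, with generator detected by $\theta_3$. Through dimension 20, James periodicity identifies $D_2S^8$ with $S^{16}\vee\Sigma^{16}\mathbb RP^4$. The subcomplex
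$$D_2S^8\cup_{S^{16}}(S^8\wedge X)\subset D_2X$$
has 19-connected quotient $D_2(X/S^8)$. Also $\pi_{11}X=0$, since $X^{(12)}=S^8\cup_\eta e^{10}\cup_\nu e^{12}$. So $\pi_{19}D_2X$ is a quotient of $\pi_3^s\mathbb RP^4=\mathbb Z/8$. A generator of the latter has nonzero mod 2 Hurewicz image, which proves the assertion.

Now use the family (7). Put
$$Z=\operatorname{fib}\varphi=S^8\cup_\sigma e^{16}\cup_\nu e^{20},\qquad X^+=X\cup_{S^8}Z.$$
There are maps $X_l\to X^+$ which are the identity on $S^8$ and induce
$$(1,l\pi):X/S^8\longrightarrow X/S^8\vee C$$
on quotients. Their cofibres are 15-connected, so they identify $D_2X_l$ with $D_2X^+$ in the relevant range.

The spectrum $\Sigma D_2X^+$ is 16-connected. The image of $\delta_Z$ in it therefore factors through the top cell of $Z$, as an element $\gamma'\in\pi_{19}D_2X^+$. On the bottom class of $Z$, we have $Sq^{12}=Sq^4Sq^8\ne0$. By Kuhn's formula, $\theta_3$ detects $\gamma'$, so $\gamma'$ is a generator.

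Maps into $\Sigma D_2X^+$ factor uniquely through the quotients by $S^8$. Naturality now shows that $\delta_{X_l}$ is represented by $\gamma+l\gamma'$. Choose $l$ to make this zero.

Then $X_l$ is a suspension spectrum with cohomology $\Sigma^8\Phi A_{1+l,j}$. Since $u(\Phi A_{0j})=12>8$, the integer $l$ must be even. Thus $X_l$ optimally realizes $\Phi A_{1j}$.

Together with §2, Proposition 5 and §5, this proves Theorem A(2). $\blacksquare$
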